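\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf Random supermatrices with an external source at rational $\beta$}
\vskip 8mm
{\bf Abstract}
\end{center}
Br\'ezin and Hikami obtained the $k$-point functions of Gaussian supermatrices in an external source, together with a duality, for the Dyson index $\beta=2$. We extend the first result to every rational $\beta>0$ and the second to every $\beta>0$. The $k$-point function in an arbitrary source is given by a convergent integral whose dimension depends on $k$ and $\beta$, but not on the size $(n|m)$ of the matrices. This covers real symmetric and quaternionic supermatrices, and Dyson's Brownian motion with arbitrary initial data. When $\beta/2$ or $2/\beta$ is an integer, the one point function takes a closed form. By tuning the source to the closing of a gap we obtain the cusp (Pearcey) statistics beyond $\beta=2$: the density for rational $\beta$, all correlation functions for even $\beta$, and the Stieltjes transforms of all correlation functions for real symmetric matrices.

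\section{Introduction}

Br\'ezin and Hikami \cite{BH} studied Gaussian supermatrices $M$ of size $(n|m)$ coupled to a source $A$. They expressed the functions
\[
U(t_1,\dots,t_k)=\langle \str e^{t_1M}\cdots\str e^{t_kM}\rangle_A
\]
as contour integrals, and they found a duality which exchanges the source with the arguments of inverse superdeterminants. The number of integrations does not grow with $n$ and $m$, so that the source can be tuned to a critical point in the limit of large size. The contour integrals come from the Harish-Chandra--Itzykson--Zuber formula. They are thus restricted to $\beta=2$, and this includes the orthosymplectic Lie superalgebra treated in \cite{BH}.

For $\beta=2$ the duality is known for arbitrary ratios of superdeterminants \cite{DE,Kimura}. For general $\beta$ and ordinary matrices in a source, it is known for products of characteristic polynomials and, separately, for products of their powers $-\beta/2$ \cite{Des,For}; see the review \cite{ForRev}. Correlation functions need both kinds of factors at once. For $\beta=1,4$ the supersymmetry method writes such ratios as supermatrix integrals \cite{BH2,Guhr,KKG}. For other $\beta$ they have been studied without a source, through super-Jack series and differential equations \cite{DL,BoH}. To our knowledge, no formula of size-independent dimension was available for $\beta\ne1,2,4$ in a general source, even for the density. The real symmetric cusp statistics were proved to be universal in \cite{CEKS}, where it is noted that they are not known explicitly.

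We obtain the following results.
\begin{enumerate}
\item The $k$-point function for every rational $\beta$, every $k$, every $(n|m)$ and every source is given by (\ref{kpoint}). For $k=1$ there are the closed forms (\ref{closed}) and (\ref{goe}).
\item The duality holds for ratios and every $\beta>0$. For ordinary matrices its dual side is the ordinary integral (\ref{dual}). For even $\beta$ all eigenvalue correlation functions are given by (\ref{Rk}).
\item The cusp limits are given by (\ref{cuspk})--(\ref{cuspgoe}) and (\ref{cuspreal}).
\end{enumerate}

The main tool is a differential operator $\T$ which replaces the integration over anticommuting variables when no supermatrix exists. For true supermatrices such an operator was found by Kieburg, Kohler and Guhr \cite{KKG}. Our proof that it exists for all $\beta$ adapts the nilpotency argument by which Berest and Chalykh construct shift operators \cite{BC}. The use of $p$ variables of one kind and $q$ of the other when $\beta/2=q/p$ goes back to work on the Calogero--Sutherland model \cite{Ha,LPS}; it is also the basis of the recent work of Bourgade and Huang on loop equations \cite{BoH}.

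\section{The ensemble}

Put $\theta=\beta/2>0$. A configuration of size $(P|Q)$ is a list $Y=(x_1,\dots,x_P|y_1,\dots,y_Q)$ of complex numbers $Y_c$, with charges $\kappa_c=1$ for the $x$'s and $\kappa_c=-1/\theta$ for the $y$'s. We write
\[
\str f(Y)=\sum_c\kappa_cf(Y_c),\qquad \sdet(z-Y)=\prod_c(z-Y_c)^{\kappa_c}.
\]
A function is called symmetric if it is symmetric in the $x$'s and in the $y$'s separately. With $\Delta$ the Vandermonde determinant, the role of the Berezinian is played by
\[
J=J_0/\delta^2,\qquad J_0=\Delta(x)^{2\theta}\Delta(y)^{2/\theta},\qquad \delta=\prod_{a,b}(x_a-y_b).
\]
The corresponding radial Laplacian is the deformed Calogero--Moser operator \cite{SV}
\be\label{L}
L=\sum_c\frac1{2\kappa_c}J^{-1}\partial_cJ\partial_c
=\sum_c\frac{\partial_c^2}{2\kappa_c}+\theta\sum_{c\ne c'}\frac{\kappa_{c'}}{Y_c-Y_{c'}}\,\partial_c .
\ee
Let $L_0$ be the operator obtained with $J_0$ in place of $J$, and let $D^\theta_x=\frac12\sum_a\partial_{x_a}^2+\theta\sum_{a\ne a'}(x_a-x_{a'})^{-1}\partial_{x_a}$ be Dyson's operator. Then
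\be\label{L0}
L_0=D_x^\theta-\theta D_y^{1/\theta},\qquad L-L_0=-\sum_{a,b}\frac{\partial_{x_a}+\theta\partial_{y_b}}{x_a-y_b}.
\ee

For a source $A=(r_1,\dots,r_n|\rho_1,\dots,\rho_m)$ we define the Gaussian average by
\be\label{avg}
\langle F(M)\rangle_A=\sum_{l\ge0}\frac1{l!}\,L_A^lF(A).
\ee
The series terminates for polynomials in the $\str M^j$, and its convergence for $U$ will be part of our result. For $\theta=1$, $1/2$ and $2$, the operator $2L$ is the radial part of the flat Laplacian on supermatrices with symmetry $U(n|m)$, $OSp(n|2m)$ and $OSp(m|2n)$. In these cases (\ref{avg}) is Wick's theorem for the weight $e^{-\str(M-A)^2/2}$. The weight of \cite{BH} has mean $-A$ and variance $i$, and differs from the case $\theta=1$ by a rescaling. For $m=0$, real $A$ and any $\theta$, (\ref{avg}) is the Gaussian $\beta$-ensemble with a source.

We use the following facts about this last case \cite{BF,Ros}. Dyson's Brownian motion $x(\tau)$ satisfies $\frac{d}{d\tau}\E f(x(\tau))=\E D^\theta f(x(\tau))$ for smooth symmetric $f$ with polynomially bounded derivatives. Started at $X$, it has at time one the density
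\be\label{K}
K_\theta(X,x)=Z^{-1}|\Delta(x)|^{2\theta}e^{-\sum_a(X_a^2+x_a^2)/2}B_\theta(X,x),\qquad x\in\mathbb R^P,
\ee
where $Z$ does not depend on $X$. The Bessel function $B_\theta={}_0F_0^{(1/\theta)}$ is entire, symmetric in each argument, and invariant under their exchange. For scalar $c$ it satisfies
\[
B_\theta(cX,x)=B_\theta(X,cx),\qquad B_\theta(X+c,x)=e^{c\sum x_a}B_\theta(X,x),
\]
as well as $B_\theta(0,x)=1$ and $|B_\theta(X,x)|\le e^{|X||x|}$. For symmetric polynomials $f$ and complex $X$ one has $\int K_\theta(X,x)f(x)dx=e^{D^\theta}f(X)$.

The source will enter only through
\be\label{Pi}
\Pi(Y,A)=\prod_{c,j}(Y_c-A_j)^{-\theta\kappa_c\kappa_j}=\frac{\prod_b\sdet(y_b-A)}{\prod_a\sdet(x_a-A)^\theta}.
\ee
Put $w_{cj}=(Y_c-A_j)^{-1}$. Partial fractions and the relation $1-\theta\kappa_c^2=(1-\theta)\kappa_c$ give
\[
\frac{L_Y\Pi}{\Pi}=\frac\theta2\sum_{c,j}\kappa_c\kappa_jw_{cj}\Big[\theta\sum_{j'}\kappa_{j'}w_{cj'}+\theta\sum_{c'}\kappa_{c'}w_{c'j}+(1-\theta)w_{cj}\Big].
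\]
This expression is unchanged when $Y$ and $A$ are exchanged, which is the known kernel identity \cite{HL}
\be\label{kernel}
L_Y\Pi=L_A\Pi .
\ee

\section{Integrating out the anticommuting variables}

The identity (\ref{kernel}) transfers the average from $A$ to $Y$. However, $e^{L}$ cannot be written naively as an integral with weight $J$, because of the double poles at $x_a=y_b$. We therefore compare $L$ with $L_0$, which describes two independent ordinary ensembles. Define
\be\label{Tj}
T_0=1,\quad T_{j+1}=T_jL-L_0T_j,\qquad\text{so that}\quad T_j=\sum_{l=0}^j\binom jl(-L_0)^lL^{j-l},
\ee
and put $W_\tau=\sum_j\tau^jT_j/j!$. As power series in $\tau$ we have $e^{\tau L}=e^{\tau L_0}W_\tau$, and so
\be\label{master}
e^{\tau L_A}\Pi=e^{\tau L_0}W_\tau\Pi ,
\ee
where $L_0$ and $W_\tau$ act on $Y$. We shall show that $W_\tau$ is a polynomial in $\tau$.

Call a holomorphic function admissible if it is symmetric and $(\partial_{x_a}+\theta\partial_{y_b})f=0$ on each hyperplane $x_a=y_b$. For a germ, only the permutations which fix its base point are involved. The functions $e^{\str V(Y)}$ are admissible, in particular $\Pi$, and so is $\delta^2f$ for symmetric $f$.

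The operator $L$ preserves admissibility. Since singularities of codimension two are removable, it suffices to check this at generic points of the hyperplanes. On $x_a=x_{a'}$ and $y_b=y_{b'}$ the pole is cancelled by symmetry. Near $h=x_1-y_1=0$, put $\nabla=\partial_{x_1}+\theta\partial_{y_1}$ and $\nabla f=hg$. Then $Lf=\Box f-g+Nf$, where $\Box=\sum_c\partial_c^2/2\kappa_c$ and $N$ is a regular vector field. Leibniz's rule gives $\nabla(\Box f-g)=h\Box g$. The terms of $N$ which involve $x_1$ or $y_1$ are
\[
\sum_c\Big[\theta\kappa_c\Big(\frac{\partial_{x_1}}{x_1-Y_c}+\frac{\partial_{y_1}}{y_1-Y_c}\Big)+\Big(\frac{\theta}{Y_c-x_1}-\frac1{Y_c-y_1}\Big)\partial_c\Big],
\]
summed over the other variables. On $h=0$ we see that $Nh=0$ and that $[\nabla,N]$ is a multiple of $\nabla$. Hence $\nabla Nf=N(hg)+[\nabla,N]f$ vanishes there, and so does $\nabla Lf$.

As $L_0$ preserves holomorphic symmetric functions, (\ref{Tj}) shows that $T_jF$ \emph{is holomorphic and symmetric for every admissible $F$}. In particular, near a generic point of $x_a=y_b$ the operator $T_j\circ\delta^2$ preserves all holomorphic germs. Its coefficients therefore have no pole on that hyperplane.

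Next consider a generic point of $u=x_1-x_2=0$, and put $b=\partial_u^2+2\theta u^{-1}\partial_u$. Take the operators which are combinations of $\partial^\alpha b^l$ and $\partial^\alpha u\partial_ub^l$, where $\partial^\alpha$ is a derivative along the hyperplane, with holomorphic coefficients even in $u$. They form an algebra, because for even $f$
\[
[b,f]=(bf)+2(f_u/u)\,u\partial_u,\qquad [b,u\partial_u]=2b,\qquad (u\partial_u)^2=u^2b+(1-2\theta)u\partial_u .
\]
This algebra contains $L$, $L_0$ and $\delta^2$. The principal symbols of the listed operators are distinct monomials and cannot cancel, so every element has a holomorphic principal symbol. The same holds on $y_1=y_2$, with $1/\theta$ in place of $\theta$.

Thus the leading coefficients of $T_j\circ\delta^2$ are polynomials. Put $d=PQ$. The operator is homogeneous of degree $2d-2j$, and its order is at most $j$, since $L$ and $L_0$ have the same principal symbol. Its leading coefficients then have degree at most $2d-j$. Hence $T_j=0$ for $j>2d$.

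Now let $\varphi=\frac12\str Y^2$. We have $[L_0,\varphi]=\sum_cY_c\partial_c+\text{const}$, and $[L,\varphi]=[L_0,\varphi]-d$ by (\ref{L0}). Since $T_j$ has degree $-2j$, induction on (\ref{Tj}) gives
\[
[\varphi,T_j]=j(d+1-j)\,T_{j-1}.
\]
Descending from $j=2d+1$, we find $T_j=0$ for all $j>d$. The same relation gives $(\mathrm{ad}\,\varphi)^lT_d=l!\,d!\,T_{d-l}/(d-l)!$. We conclude that, for every $\theta>0$,
\be\label{W}
W_\tau=\sum_{j=0}^{PQ}\frac{\tau^j}{j!}T_j,\qquad W_1=e^{\varphi}\,\T\,e^{-\varphi},\qquad
\T=\sum_{l=0}^{PQ}\frac{(-L_0)^l\,L^{PQ-l}}{l!\,(PQ-l)!}.
\ee

One estimate will be used repeatedly. For admissible $F$ and $0<\varrho\le1$,
\be\label{bound}
|T_jF(Y)|\le C\Big(\frac{1+|Y|}{\varrho}\Big)^{C}\sup_{|Y'-Y|\le\varrho}|F(Y')|,\qquad C=C(P,Q,\theta).
\ee
Indeed, let $\Theta$ be a homogeneous polynomial which clears the denominators of $T_j$. Cauchy's inequalities bound $\Theta T_jF$ in this way on the ball of radius $\varrho/2$. Fix a unit vector $e$ with $\Theta(e)\ne0$. The polynomial $\zeta\mapsto\Theta(Y+\zeta e)$ has leading coefficient $\Theta(e)$, and $T_jF$ is holomorphic. By Jensen's formula, $|\Theta(e)|(\varrho/2)^{\deg\Theta}|T_jF(Y)|$ is at most the maximum of $|\Theta T_jF|$ on $|\zeta|=\varrho/2$.

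\section{One point function}

Let $\theta=q/p$ with positive integers $p,q$, and take $(P|Q)=(p|q)$. The total charge of $Y$ is then zero. When all the $Y_c$ lie near a point $z$ far from the source, we may therefore replace each $Y_c-A_j$ in (\ref{Pi}) by $(Y_c-A_j)/(z-A_j)$ and take principal powers. This branch of $\Pi$ is single valued when the whole cluster goes round the source.

We write $z^{[p]}$ for $z$ repeated $p$ times, and $\partial_s$ for the derivative at $s=0$. At the point $X=(z^{[p]}|(z+s)^{[q]})$ we have $\partial_s\Pi=q\str(z-A)^{-1}$, and hence
\be\label{start}
\oint\frac{dz}{2\pi i}\,e^{tz}\,\partial_s\Pi(X,A)=q\str e^{tA}.
\ee
Let $u\in\mathbb R^p$ and $v\in\mathbb R^q$ be independent, with densities proportional to $|\Delta(u)|^{2\theta}e^{-|u|^2/2}$ and $|\Delta(v)|^{2/\theta}e^{-|v|^2/2\theta}$. Put $Y_\epsilon=(z+\epsilon u\,|\,z+s+i\epsilon v)$. For a symmetric germ $f$ at $X$,
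\be\label{jet}
\E f(Y_\epsilon)=e^{\epsilon^2L_0}f(X)\qquad\text{order by order in }\epsilon .
\ee
This holds for polynomials by (\ref{K}), and each order involves only a finite jet of $f$. Consider
\[
I(\epsilon)=\E\oint\frac{dz}{2\pi i}\,e^{tz}\,\partial_s(W_{\epsilon^2}\Pi)(Y_\epsilon,A).
\]
For $|\epsilon|\le\epsilon_0$ we integrate over $|z|=10\ell$, where $\ell=1+|A|+\epsilon_0(|u|+|v|)$. There $\Pi$ is bounded on the unit ball about $Y_\epsilon$, for $|s|\le1$. By (\ref{bound}) the integral over $z$ is at most $e^{C\ell}$, which has a finite expectation. So $I$ is entire, and its Taylor coefficients may be computed under $\E$. For each coefficient the circle can be moved to a fixed one. Then (\ref{jet}), (\ref{master}) and (\ref{start}) give
\[
I(\epsilon)=q\sum_l\frac{\epsilon^{2l}}{l!}L_A^l\str e^{tA}.
\]
The series (\ref{avg}) therefore converges, locally uniformly in $t\in\mathbb C$, and
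\be\label{one}
U(t)=\frac1q\,\E\oint\frac{dz}{2\pi i}\,e^{tz}\,\partial_s(W_1\Pi)\big((z+u\,|\,z+s+iv),A\big).
\ee

When $p=1$, that is $\beta=2q$, the operator $W_1$ can be eliminated. The number $u$ and the mean $\bar v$ of the $v_b$ are then independent standard Gaussians, independent of the traceless part of $v$. For the rest of this section $v$ denotes that traceless part, and $\E_v$ is the average with density proportional to
\[
|\Delta(v)|^{2/q}e^{-|v|^2/2q}\qquad\text{on}\quad v_1+\dots+v_q=0 .
\]
We use the coordinates $Y=(z|z+\sigma+iv)$, in which $\str Y=-\sigma$ and $\varphi=-z\sigma-\sigma^2/2+|v|^2/2q$. The function $H(\sigma)=\E_v\oint\frac{dz}{2\pi i}e^{tz}W_1\Pi$ is entire of exponential type. Shifting $z$ by $-u$ in (\ref{one}), and using $\E[e^{-tu}(i\bar v-u)^j]=e^{t^2/2}t^j$, we get
\[
qU(t)=\E\big[e^{-tu}H'(i\bar v-u)\big]=e^{t^2/2}H'(t).
\]
Introduce the pairing $(f,g)=\mathrm{Res}_{\sigma=t}\int dv\,|\Delta(v)|^{2/q}\oint dz\,fg$. By (\ref{W}), $U(t)$ is a constant multiple of $(f,\T e^{-\varphi}\Pi)$, where
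\[
f=\frac1{(\sigma-t)^2}-\frac{z+t}{\sigma-t}
\]
is the polar part of $e^{(t-\sigma)z+(t^2-\sigma^2)/2}/(\sigma-t)^2$.

Suppose $\re t\ne0$. Then $\delta^2=\prod_b(\sigma+iv_b)^2$ does not vanish on the domain of integration, and we can integrate by parts. The adjoint of $L_0$ is $L_0$ and that of $L$ is $\delta^{-2}L\delta^2$. So the adjoint of $T_j$ is $\delta^{-2}S_j$, where $S_0=\delta^2$ and $S_{j+1}=LS_j-S_jL_0$.

We have $[L,\sigma]=[L_0,\sigma]=-\partial_z$, and the total translation $\partial_z$ commutes with $L$, $L_0$ and $\delta$. By induction $S_q$ commutes with $\sigma$ and with $\partial_z$. Now $S_qz$ is an admissible polynomial, homogeneous of degree one, so it equals $c\,\sigma$ for some constant $c$. It follows that $S_q1=\partial_zS_qz=0$ and $S_qf=-c\,\sigma/(\sigma-t)$. Taking the residue, we obtain for $\beta=2q$ and $\re t\neq0$
\be\label{closed}
U(t)=(q-1)!\;t\,e^{t^2/2}\;\E_v\oint\frac{dz}{2\pi i}\,e^{tz}\prod_{b=1}^q\frac{\sdet(z+t+iv_b-A)}{(t+iv_b)^2\,\sdet(z-A)} ,
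\ee
where the contour encloses all the singularities. The constant depends only on $q$, and we have fixed it with $(n|m)=(1|0)$, $A=0$, for which $U=e^{t^2/2}$. In that case the contour integral equals $t^{q-1}\prod_b(t+iv_b)^{-1}(1+O(t^{-2}))/(q-1)!$ as $t\to+\infty$, uniformly in $v$.

For $q=1$ there is no $v$, and (\ref{closed}) is the one point function of \cite{BH}. For $q=2$ it is a double integral for quaternionic supermatrices.

The case $\beta=2/p$ follows by exchanging the two kinds of eigenvalues. Indeed $L^\theta(r|\rho)=-\theta L^{1/\theta}(\rho|r)$, so that
\[
U_\theta(t;r|\rho)=-\theta^{-1}\,U_{1/\theta}\big(\epsilon t;\,\rho/\epsilon\,\big|\,r/\epsilon\big),\qquad \epsilon=i\sqrt\theta .
\]
For $\beta=1$ we use this with $q=2$, put $w=v_1^2/2$, and shift $z$ by $t/2$ after rescaling it. Real symmetric supermatrices thus have, for $\im t\ne0$,
\be\label{goe}
U(t)=-\frac t2\,e^{t^2/4}\int_0^\infty\frac{e^{-w}\,dw}{(w-t^2/4)^2}\oint\frac{dz}{2\pi i}\,e^{tz}\,\frac{\sdet(z+t/2-A)}{\sdet\big((z-A)^2-w\big)^{1/2}} .
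\ee

\section{$k$ point correlation functions}

We keep $\theta=q/p$ and take $k$ neutral clusters. Thus $(P|Q)=(kp|kq)$ and $X=(z^{[p]}|(z+s)^{[q]})$, where $z$ and $s$ now have $k$ components and $\partial_s=\partial_{s_1}\cdots\partial_{s_k}|_{s=0}$. With the branch of $\Pi$ fixed cluster by cluster,
\be\label{startk}
\partial_s\Pi(X,A)=q^k\prod_{a=1}^k\str(z_a-A)^{-1}.
\ee

Since $X$ is no longer scalar, we need a realization of (\ref{K}) which is holomorphic in the starting point. Let $g_l$ be standard Gaussians, and let $\gamma_{lc}$ have the density $\gamma^{\theta-1}e^{-\gamma}/\Gamma(\theta)$ on $\gamma>0$, all independent ($1\le l\le P$, $1\le c<l$). Given $\xi\in\mathbb C^P$, define $\chi_0=1$ and
\be\label{border}
\chi_l(w)=\chi_{l-1}(w)\Big[w-\xi_l-\epsilon g_l-\epsilon^2\sum_{c<l}\frac{\gamma_{lc}}{w-w_c}\Big],
\ee
where the $w_c$ are the zeros of $\chi_{l-1}$. Let $x^\theta(\xi,\epsilon)$ be the list of zeros of $\chi_P$. For real $\xi$ and $\epsilon=1$ it has the density $K_\theta(\xi,\cdot)$; this is the recursive construction of \cite{For}. Using two independent sets of random variables, put
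\be\label{Yeps}
Y_\epsilon=\Big(x^\theta(z^{[p]},\epsilon)\;\Big|\;x^{1/\theta}\big((z+s)^{[q]},i\sqrt\theta\,\epsilon\big)\Big).
\ee
An overline will denote the mean over the finitely many ways of numbering the zeros at each step. The argument of the previous section needs three properties of $Y_\epsilon$.

First, $\overline{f(Y_\epsilon)}$ is holomorphic in $(z,s,\epsilon)$ when $f$ is holomorphic and symmetric. Indeed, such an $f$ is a holomorphic function of the coefficients of $\chi_P$. These are polynomials in $\xi_P$, $\epsilon$ and the zeros of $\chi_{P-1}$. The mean over numberings makes the result symmetric in those zeros, and we continue by induction.

Second, the zeros stay in clusters. The polynomial $\chi_l$ is the characteristic polynomial of $\mathrm{diag}(w_1,\dots,w_{l-1},\xi_l)+\epsilon G_l$. Here $G_l$ is real symmetric, with last row $(\sqrt{\gamma_{l1}},\dots,\sqrt{\gamma_{l,l-1}},g_l)$ and zeros outside the last row and column. By the Bauer--Fike theorem, each eigenvalue is within $|\epsilon|\,\|G_l\|$ of an entry of the diagonal matrix. Let $G'_l$ be the matrices for the $y$'s, and put
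\[
\ell=1+|A|+\epsilon_0\Big(\sum_l\|G_l\|+\sqrt\theta\sum_l\|G_l'\|\Big).
\]
For $|\epsilon|\le\epsilon_0$ and $|s_a|\le1$, all the points of $Y_\epsilon$ lie in the discs of radius $\ell$ about the $z_a$. We integrate over the circles $|z_a|=10a\ell$. The discs are then disjoint and far from the source, and by continuity each contains $p$ of the $x$'s and $q$ of the $y$'s. So $\Pi$ is single valued and bounded near $Y_\epsilon$, and (\ref{bound}) again bounds the contour integral by $e^{C\ell}$. This is integrable, because $\ell$ has Gaussian tails.

Third, (\ref{jet}) holds for $\overline{f(Y_\epsilon)}$. For polynomials $f$, the identity $\E\overline{f(x^\theta(\xi,\epsilon))}=e^{\epsilon^2D^\theta}f(\xi)$ holds for real $\xi$ and $\epsilon>0$ by scaling, and both sides are entire. A general germ may be replaced by a Taylor polynomial in the elementary symmetric functions, since these differ by $O(\epsilon)$ from their values at $X$.

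The function $I(\epsilon)$, defined now with $k$ contour integrals, is therefore entire. Its Taylor coefficients are computed as before, on fixed nested circles, from (\ref{jet}), (\ref{master}) and (\ref{startk}). At $\epsilon=1$ we obtain our main result: \emph{for $\beta=2q/p$, all $k$, $n$, $m$, every complex source $A$ and all complex $t_a$,}
\be\label{kpoint}
U(t_1,\dots,t_k)=\frac1{q^k}\,\E\oint\prod_{a=1}^k\frac{dz_a}{2\pi i}\,e^{t_az_a}\;\partial_s\,\overline{(W_1\Pi)(Y_1,A)} .
\ee
Here $\Pi$ is the product (\ref{Pi}), $W_1$ is the operator (\ref{W}), of order at most $k^2pq$, and $Y_1$ is given by (\ref{Yeps}). The symbol $\E$ is an absolutely convergent integral over $kp(kp+1)/2+kq(kq+1)/2$ independent Gaussian and gamma variables. The integrand depends on $n$, $m$ and $A$ only through $\Pi$.

\section{Duality}

Let $\theta>0$ be arbitrary, and let $X=(\xi|\eta)$ have any size $(P|Q)$. By (\ref{kernel}) and (\ref{master}),
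\be\label{formal}
\Big\langle\frac{\prod_b\sdet(\eta_b-M)}{\prod_a\sdet(\xi_a-M)^\theta}\Big\rangle_A=\big\langle\Pi(Y,A)\big\rangle_X=\big(e^{L_0}W_1\Pi\big)(X,A),
\ee
order by order in the variance $\tau$, which we have set to one. For $\theta=1$ and $Q=0$ the first equality is the duality of \cite{BH}. By (\ref{W}), the second one reduces the dual side to two ordinary ensembles, with indices $\beta$ and $4/\beta$.

From now on let $m=0$ and let $A$ be real. Both sides are then convergent integrals. To see that they agree, take first $\xi_a\in\mathbb R+ih$ with $h>0$, and $\eta_b\in i\mathbb R$. Let $Y(\tau)$ be the process with generator $L_0$ started at $X$; it consists of two independent Dyson motions on these lines. Let $M(\tau)$ be an independent Dyson motion started at $A$. The functions $T_j\Pi$ are smooth and symmetric there, with polynomially bounded derivatives. By (\ref{kernel}) and (\ref{Tj}),
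\be\label{interp}
\frac{d}{d\tau}\,\E\,(W_\tau\Pi)\big(Y(\tau),M(1-\tau)\big)=\E\,\big(L_0W_\tau+\partial_\tau W_\tau-W_\tau L\big)\Pi=0 .
\ee
We equate the values at $\tau=0$ and $\tau=1$, and insert (\ref{K}) and (\ref{W}). Put $y=iv$ and
\begin{gather*}
V(w)=-\tfrac12w^2-\theta\log\det(w-A),\qquad \mathcal B(X,Y)=B_\theta(\xi,x)\,B_{1/\theta}(\eta,-y/\theta),\\
d\mu=\text{const}\cdot|\Delta(x)|^{2\theta}|\Delta(v)|^{2/\theta}\,dx\,dv,\qquad \int_{\mathbb R^{P+Q}}e^{-\varphi}\,d\mu=1 .
\end{gather*}
For every $\beta>0$ the result is
\be\label{dual}
\Big\langle\frac{\prod_b\det(\eta_b-M)}{\prod_a\det(\xi_a-M)^\theta}\Big\rangle_A
=e^{-\str X^2/2}\int d\mu\;\mathcal B(X,Y)\;\T e^{\str V(Y)},
\ee
with $x_a\in\mathbb R+ih$ and $v_b\in\mathbb R$. By analyticity it holds for all $\im\xi_a>0$ and all complex $\eta_b$. The integrand is regular where the contours of $x$ and $y$ cross. When $P=0$ or $Q=0$ we have $\T=1$, and we recover the dualities of \cite{Des}.

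For $\theta=q/p$ take $X=(E^{[p]}|(E+s)^{[q]})$. The Bessel functions become exponentials, and with $\bar y=q^{-1}\sum_by_b$,
\be\label{res}
\big\langle\tr(E-M)^{-1}\big\rangle_A=\frac1\theta\int d\mu\,(E-\bar y)\,e^{E\str Y}\,\T e^{\str V(Y)},\qquad \im E>0 .
\ee
The right side is entire in $E$. On the real axis its imaginary part is $-\pi$ times the density.

For even $\beta=2q$ we can obtain all the correlation functions $R_k(E_1,\dots,E_k)$, that is, the densities of ordered $k$-tuples of distinct eigenvalues. Take $(P|Q)=(k|kq)$ and $X=(E|(E+s)^{[q]})$. By Section 3, $W_1\Pi$ is a rational function with poles only at $x_a=r_j$. It is thus a finite sum $\sum_\alpha F_\alpha(x)h_\alpha(y)$, with $F_\alpha$ symmetric and $h_\alpha$ a symmetric polynomial. As Laurent series in the $1/E_a$, (\ref{formal}) gives
\[
\Big\langle\prod_a\tr(E_a-M)^{-1}\Big\rangle_A=\sum_\alpha c_\alpha(E)\,(e^{D^q}F_\alpha)(E),
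\]
where $c_\alpha=q^{-k}\partial_s(e^{-qD^{1/q}}h_\alpha)((E+s)^{[q]})$ is a symmetric polynomial. Each coefficient of these series receives finitely many terms.

Multiply by $\Delta(E)^{2q}\psi(E)$, with $\psi$ a symmetric polynomial, and extract the coefficient of $\prod_aE_a^{-1}$. The operator $D^q$ is self-adjoint for this pairing, and $\Delta(x)^{2q}K_q(x,E)=\Delta(E)^{2q}K_q(E,x)$. Hence
\begin{align*}
\int\Delta^{2q}\psi R_k\,dE&=\sum_\alpha\oint\frac{d^kx}{(2\pi i)^k}\,\Delta^{2q}F_\alpha\;e^{D^q}(\psi c_\alpha)\\
&=\int dE\,\Delta(E)^{2q}\psi(E)\sum_\alpha c_\alpha(E)\oint\frac{d^kx}{(2\pi i)^k}K_q(E,x)F_\alpha(x).
\end{align*}
Both $R_k$ and the last sum are continuous symmetric functions with Gaussian decay, so these moments determine them. Writing $c_\alpha$ as an integral by (\ref{K}), we find
\be\label{Rk}
R_k(E)=\frac1{(2\pi i\,q)^k}\;\partial_s\Big[e^{-\str X^2/2}\int d\mu\;\mathcal B(X,Y)\;\T e^{\str V(Y)}\Big].
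\ee
Here each $x_a$ runs over a loop around the $r_j$, and $|\Delta(x)|^{2q}$ stands for the polynomial $\Delta(x)^{2q}$.

\section{Tuning the source: the closing of a gap}

Let $n$ be even, and let $A$ have the eigenvalues $\pm r$, each $n/2$ times, with
\[
r^2=\lambda^4+\alpha\lambda^2,\qquad \lambda=(\theta n)^{1/4},
\]
and $\alpha$ real and fixed. For $\beta=2$ this tuning leads to the Pearcey kernel \cite{BH3,TW}. With $\zeta=w^2/(\lambda^2+\alpha)$ and $f(\zeta)=-\zeta-\log(1-\zeta)$, the function $V(\lambda w)$ equals, up to a constant,
\[
V_n(w)=\tfrac12\lambda^4f(\zeta)-\tfrac12\alpha\lambda^2\zeta\;\longrightarrow\;V_\infty(w)=\tfrac14w^4-\tfrac12\alpha w^2 .
\]
The constant cancels within each neutral cluster: the $p$ variables $x$ and the $q$ variables $y$ give the factors $(-r^2)^{-qn/2}$ and $(-r^2)^{qn/2}$. When $Q=\theta P$, the measure $d\mu$ has degree $2PQ$ and $\T$ has degree $-2PQ$. The substitution $Y\to\lambda Y$ therefore produces no power of $\lambda$.

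Let $\Gamma$ be the hyperbola $u+i\sqrt{(1+u^2)/3}$, $u\in\mathbb R$, oriented from left to right. Its asymptotes make the angle $\pi/6$ with the real axis, so the Gaussian factor allows us to move the rescaled contours of the $x_a$ to $\bar\Gamma-\Gamma$ in (\ref{Rk}), and to $\Gamma$ in (\ref{res}). In the second case $|\Delta(x)|^{2\theta}$ means $\prod_{a<b}(x_b-x_a)^{2\theta}$, once the points are ordered along the contour. It vanishes on the faces $x_a=x_{a+1}$, so the deformation produces no boundary term.

For $\zeta=|\zeta|e^{i\omega}$ one has
\[
\frac{\partial\,\re f}{\partial|\zeta|}=\frac{|\zeta|\,(\cos2\omega-|\zeta|\cos\omega)}{|1-\zeta|^2}.
\]
Hence $\re f\le-c\min(|\zeta|,|\zeta|^2)$ for $\omega$ near $\pm\pi/3$, and $\re f\ge c\min(|\zeta|,|\zeta|^2)$ for $\omega$ near $\pi$, with $c>0$. For all large $n$ it follows that $\re V_n\le C-|w|^2$ within distance $1/4$ of $\Gamma\cup\bar\Gamma$, and $\re V_n\ge|w|^2-C$ within distance $1/4$ of $i\mathbb R$. By (\ref{bound}), $\T e^{\str V_n}$ converges to $\T e^{\str V_\infty}$ on the contours, and is bounded there by $Ce^{-c|Y|^2}$. The other factors grow at most exponentially, so dominated convergence applies.

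For $\beta=2q$ and every $k$ we obtain, with $X=(E|(E+s)^{[q]})$,
\be\label{cuspk}
\lim_{n\to\infty}\lambda^{-k}R_k(E/\lambda)=\frac1{(2\pi i\,q)^k}\;\partial_s\int_{x_a\in\bar\Gamma-\Gamma}d\mu\;\mathcal B(X,Y)\;\T e^{\str V_\infty(Y)} .
\ee
For every rational $\beta$ we obtain
\be\label{cusp1}
\lim_{n\to\infty}\lambda^{-1}R_1(E/\lambda)=\frac1{\pi\theta}\,\im\!\int_{x_a\in\Gamma}d\mu\;\bar y\,e^{E\str Y}\,\T e^{\str V_\infty(Y)} .
\ee
Both limits are locally uniform in $E$.

For $\beta=1$ the size in (\ref{cusp1}) is $(2|1)$, and the constant in $d\mu$ is $1/4\pi$. The operator $\T=\frac12(T_1^2+[T_1,L_0])$ has order two and annihilates constants. Its principal part is that of $\prod_{a=1,2}(x_a-y)^{-1}(\partial_{x_a}+\frac12\partial_y)$. Moreover $T_1L\str Y^4=-12$ and $L_0T_1\str Y^4=-8$, so that $\T\str Y^4=-2$, while $\T\str Y^2=0$. Put
\[
\phi_a=x_a^2+x_ay+y^2-\alpha,\qquad \Psi(w)=\tfrac14w^4-\tfrac12\alpha w^2+Ew,\qquad y=iv .
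\]
The cusp density of real symmetric matrices is then
\be\label{cuspgoe}
\frac1{\pi^2}\,\im\!\int dx_1\,dx_2\int_{-\infty}^\infty dv\;(x_2-x_1)\;y\,\Big(\phi_1\phi_2-\frac12\Big)\,e^{\Psi(x_1)+\Psi(x_2)-2\Psi(y)},
\ee
where $x_1$ precedes $x_2$ on $\Gamma$.

\section{Real symmetric matrices: higher correlations at the cusp}

For $\beta=1$ and $k\ge2$ we need resolvents on both sides of the real axis. Take $(P|Q)=(2k|k)$ and non-zero real numbers $h_1,\dots,h_k$. Put $h=\mathrm{diag}(h_1,h_1,\dots,h_k,h_k)$ and $\Sigma=\mathrm{sgn}\,h$. We realize the $x_a$ as the eigenvalues of a complex matrix $\Xi$ such that $\Sigma\Xi$ is symmetric and $\im\Sigma\Xi>0$. For an eigenvector $\psi$ we have $\psi^*\Sigma\Xi\psi=x\,\psi^*\Sigma\psi$, so $|\im x|$ is at least the smallest eigenvalue of $\im\Sigma\Xi$. With principal square roots, the $T_j\Pi$ are therefore holomorphic in $\Xi$. On functions of the eigenvalues, the flat Laplacian of the form $\tr\Xi^2$ acts as $2D^{1/2}_x$.

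Let $\Omega_+$ and $\Omega_-$ run over the real symmetric matrices which respectively commute and anticommute with $\Sigma$. Put $g=e^{\Omega_-}$, so that $g^{-1}=\Sigma g\Sigma$. For $0\le\nu\le1$ consider the domains
\begin{gather*}
\Xi_\nu=(1-\nu)\Omega_++\nu\,g\Omega_+g^{-1}+i\,g\Lambda_\nu g^{-1},\\
\Lambda_\nu=(1-\nu)h+\nu\,\Sigma\sqrt{(\lambda^2+\Omega_+^2)/3}.
\end{gather*}
The domain $\Xi_0$ is of Sch\"afer--Wegner type \cite{SW}, and $\Xi_1$ is a bent version of the Pruisken--Sch\"afer domain \cite{PS}. We have $\im\Sigma\Xi_\nu=g^{-1}\Sigma\Lambda_\nu g^{-1}\ge c\|g\|^{-2}$. By (\ref{bound}), the $T_j\Pi$ and their derivatives grow at most polynomially in $\|g\|$ and $|\Omega_+|$.

The map $\mathrm{ad}\,\Omega_-$ is self-adjoint for the Hilbert--Schmidt product. For a real symmetric matrix $Z$ commuting with $\Sigma$, this gives
\[
\tr ZgZg^{-1}=\tr Z\cosh(\mathrm{ad}\,\Omega_-)Z\ge|Z|^2+\tfrac12|[\Omega_-,Z]|^2 .
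\]
Also $\tr hg\Lambda_\nu g^{-1}=\tr(\Sigma h)g(\Sigma\Lambda_\nu)g\ge c\tr g^2$ and $\tr\Lambda_\nu^2\le\frac13|\Omega_+|^2+C$. Taking $Z=\Omega_+$ and $Z=h$, we find
\begin{align*}
\re\tr(\Xi_\nu-ih)^2&\ge\tfrac23|\Omega_+|^2+c\tr g^2-C,\\
\re\tr(\Xi_0-ih)^2&\ge|\Omega_+|^2+c\,|\Omega_-|^2 .
\end{align*}
At $\Omega_\pm=0$ all the domains have the same tangent space, on which $\tr\Xi^2$ is positive definite. Let $d\Xi$ be the constant holomorphic volume form which is Euclidean on that space, and put
\[
\mathcal K_\tau F=(2\pi\tau)^{-k(2k+1)/2}\int_{\Xi_\nu}d\Xi\;e^{-\tr(\Xi-ih)^2/2\tau}F(\Xi).
\]
By the first inequality and Stokes' theorem, $\mathcal K_\tau$ does not depend on $\nu$, and $\partial_\tau\mathcal K_\tau F=\mathcal K_\tau D_x^{1/2}F$. By the second inequality and Laplace's method, $\mathcal K_\tau F\to F(ih)$ as $\tau\to0$. These are the only properties of the average over $x(\tau)$ which were used with (\ref{interp}). So (\ref{dual}) holds at $\xi=ih$, with $\mathcal K_1$ in place of that average.

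We choose $\nu=1$, replace $h$ by $h/\lambda$, and rescale $\Xi$ and $y$ by $\lambda$. The domain becomes
\[
\Xi=g\Big(\Omega_++i\Sigma\sqrt{(1+\Omega_+^2)/3}\Big)g^{-1}.
\]
Its eigenvalues lie on $\Gamma\cup\bar\Gamma$, and $|e^{i\tr h\Xi}|\le e^{-c\tr g^2}$ on it. The bounds of the previous section therefore apply. Let $d\mu(y)$ be the measure $d\mu$ for the size $(0|k)$, and put $\eta_a=ih_a+s_a$. With $G(z)=\tr(z-\lambda M)^{-1}$, we obtain for every $k$
\be\label{cuspreal}
\lim_{n\to\infty}\Big\langle\prod_{a=1}^kG(ih_a)\Big\rangle_A
=\partial_s\int\frac{d\Xi\;e^{i\tr h\Xi}}{(2\pi)^{k(2k+1)/2}}\int d\mu(y)\,B_2(\eta,-2y)\;\T e^{\str V_\infty(Y)},
\ee
where the $x$'s in $Y$ are the eigenvalues of $\Xi$.

These limits determine the correlation functions. Indeed $|G(z)|\le C_z|G(i)|$ off the real axis, and (\ref{cuspreal}) bounds all the moments of $|G(i)|^2=G(i)G(-i)$. By Vitali's theorem the mixed moments converge for all non-real arguments, and Stieltjes inversion gives the limiting correlation measures. By the universality theorem of \cite{CEKS}, formulae (\ref{cuspgoe}) and (\ref{cuspreal}) describe, up to a rescaling of $E$ and $\alpha$, the cusp statistics of all the real symmetric Wigner-type matrices considered there.

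\section{Summary}

For every $\beta$, the Gaussian average over a configuration of size $(P|Q)$ factorizes into two ordinary averages and a differential operator of order at most $PQ$. This factorization takes the place of the Itzykson--Zuber formula. It gives the duality for ratios at every $\beta$, and the $k$-point functions of supermatrices in an arbitrary source at every rational $\beta$. The number of integrations is independent of the size, which allowed us to tune the source to a cusp.

Some questions remain open. For irrational $\beta$ there is no finite neutral cluster, and the method gives the duality but not the $k$-point functions. At the cusp, correlations with $k\ge2$ have been obtained only for even $\beta$ and for $\beta=1$. In the latter case they are given through their Stieltjes transforms, and we do not know whether they are Pfaffian.

\end{document}
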